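# Random partitions of fixed size and the gamma kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the z-measures on partitions of a fixed number $n$. We prove that the Frobenius coordinates smaller than $L$ are approximated in total variation by the determinantal process with the gamma kernel if and only if $L=o(n)$, and we find the exact order of the error. For small $L/n$ it is $(L/n)^{1-|\Re(z-z')|}$ if $z\ne z'$, and $(L/n)\log^2(n/L)$ if $z=z'$. In particular, this confirms a conjecture of Borodin and Olshanski. Parallel results are obtained for the mixed z-measures and for the zw-measures on signatures. In each case it follows that the tail kernel governs the whole zone between the diagonal and the edge.

**Contents**

0. Introduction
1. Definition of the measures
2. Complex determinantal measures
3. The hypergeometric kernel near $\xi=1$
4. Lengthening the first hook
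5. The upper bound
6. The lower bound
7. The tail kernel and the largest coordinates
8. ZW-measures on signatures

References

## 0. Introduction

The z-measures are probability distributions on Young diagrams which come from harmonic analysis on the infinite symmetric group [KOV]. Borodin and Olshanski [BO2] discovered that near the diagonal of a large random diagram one sees a determinantal point process whose kernel is built from gamma functions. Their theorem asserts weak convergence, and it concerns diagrams with a random number of boxes. For diagrams with a prescribed number of boxes they conjectured the same answer.

The aim of this paper is to prove that conjecture in a sharp form. We determine how far from the diagonal the approximation is valid in total variation, and the order of its error throughout that range. We now describe the results in more detail.

**The z-measures.** The z-measure $M^{(n)}$ lives on the diagrams with $n$ boxes and depends on two parameters $z,z'$, see §1. Mixing over $n$ with negative binomial weights gives the *mixed* z-measure $M_\xi$, $0<\xi<1$, under which the number of boxes is of order $(1-\xi)^{-1}$. The mixed measures are determinantal [BO1]. The mixing distribution does not concentrate as $\xi\nearrow1$, in contrast to the Poisson distribution used for the Plancherel measure [BOO].

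**Frobenius coordinates.** A diagram $\lambda$ is encoded by the subset $\{\lambda_i-i+\frac12\}$ of the lattice $\mathbb Z'=\mathbb Z+\frac12$. Let $P^{(n)}$ and $P_\xi$ be the images of $M^{(n)}$ and $M_\xi$ under this encoding. For $L=1,2,\dots$, the part of the configuration in the window
$$W_L=\mathbb Z'\cap(-L,L)$$
records exactly those Frobenius coordinates $p_i,q_j$ of $\lambda$ that are smaller than $L$. We write $\|\cdot\|_L$ for the total variation norm of the marginal of a measure on this window.

**Limit behavior of smallest Frobenius coordinates.** By [BO2, Theorem 2.3], $P_\xi$ converges weakly as $\xi\nearrow1$ to the gamma kernel measure $P^{\rm gamma}=P^{\rm gamma}_{z,z'}$. Put
$$\Phi(v)=\begin{cases}v^{1-|\Re(z-z')|},& z\ne z',\\ v\log^2(e^2+1/v),& z=z'.\end{cases}$$
Our main result (Theorems 5.2 and 6.3) is the two-sided estimate
$$c\,\Phi(L/n)\le\|P^{(n)}-P^{\rm gamma}\|_L\le C\,\Phi(L/n),\qquad L_0\le L\le n. \tag{0.1}$$
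Here $c,C,L_0$ are positive and depend only on $z,z'$, and the upper bound holds for all $L$ and $n$. The estimate is valid for all parameters for which the gamma kernel is defined in [BO2]. It also holds for $P_\xi$, with $(1-\xi)^{-1}$ in place of $n$.

**Intermediate and largest Frobenius coordinates.** It follows that under $M^{(n)}$ the p- and q-coordinates of order $r$ are jointly described by the tail kernel of [BO2] whenever $1\ll r\ll n$. For the mixed measures we obtain the range $1\ll r\ll(1-\xi)^{-1}$, whereas [BO2, Propositions 6.2 and 6.4] require $r=O((1-\xi)^{-\varepsilon})$ with $\varepsilon<1-|\Re(z-z')|$. Neither of our ranges can be enlarged. We also show that a window of size $o(n)$ is asymptotically independent of the largest coordinates.

**The zw-measures on signatures.** For the zw-measures on signatures of length $N$ we prove the upper bound in (0.1), with $N$ in place of $n$. We prove the lower bound as well, outside an explicit exceptional set of parameters. This solves Problem 7.6 of [BO2], in a wider range than was asked for. The z-measures on nonnegative signatures [BO2, §8] are not treated here.

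**The method.** There are three ingredients.

- A perturbation of a Hermitian correlation kernel, even a non-Hermitian one, changes the measure by an amount controlled by its trace norm (§2).
- The $\xi$-derivative of the hypergeometric kernel has rank two. This controls $P_\xi$ on $W_L$ for *complex* $\xi$ at distance $O(1/L)$ from $1$ (§3).
- The marginal of $P^{(n)}$ on the window varies slowly with $n$. This follows from a combinatorial inequality (§4).

A Tauberian argument puts them together (§5).

**Remarks.** The conjecture is stated in the introduction to [BO2]. We know of no earlier proof, even for a fixed window. The closest earlier refinement is due to Olshanski [Ol], who extended the convergence of the mixed measures to certain unbounded multiplicative functionals.

The rank two formula is taken from [BO2]. For Hermitian perturbations, Corollary 2.2 follows, with a better constant, from the trace distance bound of Bittel, Mele, Eisert and Leone [BMEL]. The argument of §5 combines the Hankel contour of Flajolet and Odlyzko [FO] with a smoothing device familiar from the Tauberian theorems of Ingham and Newman, see [Ko]. A rank one relation between gamma kernels, akin to our Lemma 8.1, was found by Bufetov and Olshanski [BuO].

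**Comparison with the Ewens sampling formula.** Arratia, Barbour and Tavaré [ABT] showed that the numbers of cycles of length at most $L$ in an Ewens random permutation of $n$ are approximated in total variation by independent Poisson variables when $L=o(n)$, with error $O(L/n)$. Their theorem served as the model for (0.1). A comparison of the two families of measures was proposed in [BO2].

## 1. Definition of the measures

Call $(z,z')$ *admissible* if either $z'=\bar z\notin\mathbb R$, or $z$ and $z'$ are real and lie in one interval $(m,m+1)$, $m\in\mathbb Z$. Then $(z+k)(z'+k)>0$ for all $k\in\mathbb Z$. We fix an admissible pair and put
$$t=zz',\qquad\delta=z-z',\qquad a_n=(t)_n/n!.$$
By symmetry we may and do assume $\Re\delta\ge0$. So $\delta$ is either purely imaginary or belongs to $[0,1)$. The constants $c,C$ and those implied by $O(\cdot)$ depend only on $z,z'$ (and on $w,w'$ in §8), unless a subscript indicates otherwise.

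The z-measures are given by
$$M^{(n)}(\lambda)=\frac1{a_n}\prod_{(i,j)\in\lambda}(z+j-i)(z'+j-i)\cdot\Big(\frac{\dim\lambda}{n!}\Big)^2,\qquad |\lambda|=n, \tag{1.1}$$
$$M_\xi=(1-\xi)^t\sum_{n\ge0}a_n\xi^nM^{(n)}. \tag{1.2}$$
In Frobenius coordinates, $\lambda=(p_1,\dots,p_d\mid q_1,\dots,q_d)$, one has
$$\frac{\dim\lambda}{|\lambda|!}=\frac{\prod_{i<j}(p_i-p_j)(q_i-q_j)}{\prod_{i,j}(p_i+q_j+1)\prod_ip_i!\,q_i!}. \tag{1.3}$$

We always write $\xi=e^{-s}$. For $x\in\mathbb Z'$ and $j=0,1$ set
$$\gamma(x)=\sqrt{\Gamma(z+x+\tfrac12)\Gamma(z'+x+\tfrac12)},\qquad c_j=\frac{t^{(2j+1)/4}}{\sqrt{\Gamma(z+1)\Gamma(z'+1)}},$$
$$u_j(x)=c_j\,\xi^{(x+j)/2}(1-\xi)^{(z+z')/2-j}\,\gamma(x)\,\frac{F\big(j-z,j-z';x+j+\frac12;\frac\xi{\xi-1}\big)}{\Gamma(x+j+\frac12)},$$
where $F$ is the Gauss hypergeometric function. These are the functions $P,Q$ of [BO2].

**Theorem 1.1** ([BO2, Theorems 2.2, 2.3, 5.3, Proposition 4.5, and (6.1)]).

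(i) *For $s>0$ the measure $P_\xi$ is determinantal. Its kernel*
$$K_s(x,y)=\frac{u_0(x)u_1(y)-u_1(x)u_0(y)}{x-y}$$
*is the matrix of an orthogonal projection in $\ell^2(\mathbb Z')$.*

(ii) *For all $x,y\in\mathbb Z'$ one has $\partial_sK_s(x,y)=-\frac12\big(u_0(x)u_1(y)+u_1(x)u_0(y)\big)$.*

(iii) *As $s\searrow0$, $K_s$ converges pointwise to the correlation kernel of $P^{\rm gamma}$,*
$$K_0(x,y)=\frac{\sin\pi z\,\sin\pi z'}{\pi\sin\pi\delta}\cdot\frac{\Gamma(z+x+\frac12)\Gamma(z'+y+\frac12)-\Gamma(z'+x+\frac12)\Gamma(z+y+\frac12)}{(x-y)\,\gamma(x)\gamma(y)}.$$
*Moreover, $K_0(x,x)=O(1/x)$ for $x>0$.*

The cases $x=y$ and $z=z'$ are understood by continuity. Note that $0\le K_0\le1$, since $K_0$ is a weak limit of projections.

Write $\Phi(v)=v\Psi(v)^2$. The function $\Phi$ increases, $\Phi(v)\ge v$ for $v\le1$, and
$$\Phi(\theta v)\le\theta\,\Phi(v)\quad(\theta\ge1),\qquad\Phi(\theta v)\le C\theta^c\,\Phi(v)\quad(\theta\le1).$$
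Consequently,
$$\int_0^v\Phi(y)\frac{dy}y\le C\Phi(v),\quad\sum_{x\in W_L}\frac{\Phi(|x|v)}{|x|}\le C\Phi(Lv),\quad\sum_{m\ge N}\frac{\Phi(v/m)}m\le C\Phi(v/N). \tag{1.4}$$

**Definition 1.2.** A *profile* is a function on $\mathbb C\setminus(-\infty,0]$ of the form
$$h(v)=\alpha v^{1-\delta}+\beta v+\beta'v^{1+\delta}\quad(\delta\ne0),\qquad h(v)=\alpha v\log^2v\quad(\delta=0),$$
with $\alpha\ne0$. We call $\alpha$ its *leading coefficient*.

Every profile satisfies $|h(v)|+|vh'(v)|\le C_h\Phi(|v|)$ for $|v|\le1$. The integral $\int_0^vh(y)\,dy/y$ equals another profile plus $o(\Phi(|v|))$ as $v\to0$.

## 2. Complex determinantal measures

Let $W$ be a finite set and $K$ any complex $W\times W$ matrix. There is a unique complex measure $\mu[K]$ on the subsets of $W$ such that
$$\sum_{X\subset W}\mu[K](X)\prod_{x\in X}(1+f(x))=\det(1+fK)$$
for all functions $f$ on $W$. Its marginal on $I\subset W$ is $\mu[K|_I]$, where $K|_I$ is the $I\times I$ submatrix. Conjugating $K$ by a diagonal matrix does not change $\mu[K]$. If $K$ is a correlation kernel of a point process on $W$, then $\mu[K]$ is the law of that process.

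We write $\|\mu\|=\sum_X|\mu(X)|$. The trace norm and the Hilbert–Schmidt norm of a matrix are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.

**Proposition 2.1.** *Let $K=K^*$, $0\le K\le1$, and let $\Delta$ be an arbitrary matrix. Then $\|\mu[K+\Delta]\|\le e^{4\|\Delta\|_1}$.*

*Proof.* Put $m=|W|$, $d=\|\Delta\|_1$, $S=\sqrt K$ and $S'=\sqrt{1-K}$. By the singular value decomposition, $\Delta=UV$ with $\|U\|_2^2=\|V\|_2^2=d$. Consider the matrices of sizes $5m\times2m$ and $2m\times5m$
$$A=\begin{pmatrix}S&U\\S'&0\\-VS&1\\iVS&0\\0&iU\end{pmatrix},\qquad B=\begin{pmatrix}S&S'&-SU&iSU&0\\V&0&1&0&iV\end{pmatrix}.$$
Then $BA=1$, and the upper left block of $AB$ is $K+\Delta$.

For a $2m$-element subset $J$ of $\{1,\dots,5m\}$, let $A_J$ and $B_J$ be the corresponding square submatrices. By the Cauchy–Binet formula,
$$\sum_J\det A_J\det B_J\prod_{x\in J}(1+f(x))=\det(B(1+f)A)=\det(1+fAB).$$
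Hence $\mu[K+\Delta]$ is a marginal of the measure $J\mapsto\det A_J\det B_J$. The Cauchy–Schwarz inequality and Cauchy–Binet again give
$$\|\mu[K+\Delta]\|^2\le\det(A^*A)\det(BB^*).$$
Finally, $\|A\|_2^2\le2m+4d$, so that $\det(A^*A)\le\exp\operatorname{tr}(A^*A-1)\le e^{4d}$. The same bound holds for $B$. ∎

**Corollary 2.2.** *Under the same hypotheses, $\|\mu[K+\Delta]-\mu[K]\|\le4e\,\|\Delta\|_1\,e^{4\|\Delta\|_1}$.*

*Proof.* Let $d=\|\Delta\|_1>0$. The measure-valued polynomial $\tau\mapsto\mu[K+\tau\Delta]$ has norm at most $e^{4|\tau|d}$. By Cauchy's estimate on circles of radius $1/(4d)$, its derivative on $[0,1]$ has norm at most $4d\,e^{4d+1}$. ∎

**Lemma 2.3.** *Let $A,B$ be $I\times I$ matrices with trace norms at most $\varepsilon\le\frac12$, and let $E$ be the set of nonempty subsets of $I$. Then*
$$\mu[B](E)-\mu[A](E)=\operatorname{tr}(B-A)+O(\varepsilon\|B-A\|_1).$$

*Proof.* We have $\mu[A](E)=1-\det(1-A)$. Along the segment $A_\tau=A+\tau(B-A)$, the derivative of this quantity is
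$$\det(1-A_\tau)\operatorname{tr}\big((1-A_\tau)^{-1}(B-A)\big).$$
Here $|\det(1-A_\tau)-1|\le e^\varepsilon-1$, and $(1-A_\tau)^{-1}-1$ has operator norm at most $2\varepsilon$. ∎

## 3. The hypergeometric kernel near $\xi=1$

Let $\mathcal D=\{s:0<|s|<\frac14,\ |\arg s|<\pi\}$. All estimates in this section are uniform in $\arg s$. The following lemma takes care of the case $z=z'$.

**Lemma 3.1.** *Let $H$ be holomorphic and bounded by $B$ in a disc $|\tau|\le\tau_0$. Then, for $|\arg y|<\pi$,*
$$\lim_{\tau\to0}\Big(\Gamma(\tau)y^{-\tau/2}H(\tau)+\Gamma(-\tau)y^{\tau/2}H(-\tau)\Big)=-H(0)\log y+O_{\tau_0}(B).$$

*Proof.* The limit is twice the derivative at $0$ of $\Gamma(1+\tau)y^{-\tau/2}H(\tau)$, and $|H'(0)|\le B/\tau_0$. ∎

**Lemma 3.2.** *The functions $u_j(x)$ extend holomorphically to $s\in\mathcal D$, and*
$$|u_j(x)|\le C_R\,\Psi(|xs|)\qquad\text{whenever } |xs|\le R.$$
*There is a profile $h_0$ such that $xs\,u_0(x)u_1(x)=h_0(xs)+o(\Phi(|xs|))$ as $x\to+\infty$ and $xs\to0$.*

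*Proof.* Put $\eta=e^s-1$ and $y=|x|\eta$. In $\mathcal D$ we have $|\eta|<\frac13$, $\eta\notin(-\infty,0]$ and $\eta=s(1+O(|s|))$.

Suppose first that $\delta\ne0$. We use the connection formula [Er, 2.1.4 (17)]
$$\frac{F(a,b;c;-1/\eta)}{\Gamma(c)}=\frac{\Gamma(b-a)\,\eta^a}{\Gamma(b)\Gamma(c-a)}F(a,1-c+a;1-b+a;-\eta)+(a\leftrightarrow b).$$
Since $1-\xi=\xi\eta$, it gives
$$u_j(x)=c_j\,\xi^{(x+z+z'-j)/2}\Big(\Gamma(\delta)y^{-\delta/2}H_j(z,z')+\Gamma(-\delta)y^{\delta/2}H_j(z',z)\Big), \tag{3.1}$$
where
$$H_j(z,z')=\frac1{\Gamma(j-z')}\cdot\frac{|x|^{(z-z')/2}\gamma(x)}{\Gamma(z+x+\frac12)}\cdot F\big(j-z,\tfrac12-x-z;1-z+z';-\eta\big).$$
This provides the holomorphic extension.

By Stirling's formula, together with the reflection formula when $x<0$, the middle factor of $H_j$ is bounded on $\mathbb Z'$. It tends to $1$ as $x\to+\infty$. In the last factor, the $k$th term of the series is at most $C\,2^k(|x|+C)_k|\eta|^k/k!$ in modulus. Therefore, for $|xs|\le R$,
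$$|F-1|\le C\big((1-2|\eta|)^{-|x|-C}-1\big)\le C_R|xs|.$$
So $H_j(z,z')$ is bounded for $|xs|\le R$, and it tends to $1/\Gamma(j-z')$ as $x\to+\infty$, $xs\to0$. The same holds with $z,z'$ interchanged. Both claims now follow from (3.1). The leading coefficient of $h_0$ is $c_0c_1\Gamma(\delta)^2/(\Gamma(-z')\Gamma(1-z'))\ne0$.

If $\delta=0$, replace $(z,z')$ by $(z+\tau/2,z-\tau/2)$ in the hypergeometric function, keeping $c_j$ and $\gamma(x)$ unchanged. The bounds on $H_j$ are uniform for $\tau$ in a small complex disc. Lemma 3.1 gives
$$u_j(x)=c_j\,\xi^{(x+2z-j)/2}\big(-H_j(z,z)\log y+O_R(1)\big).$$
The claims follow again, with leading coefficient $c_0c_1/(\Gamma(-z)\Gamma(1-z))\ne0$. ∎

**Proposition 3.3.** *The kernel $K_s$ extends holomorphically to $s\in\mathcal D$. If $L|s|\le R$, $I\subset W_L$ and $x,y\in W_L$, then*
$$\big\|(K_s-K_0)|_I\big\|_1\le C_R\sum_{x\in I}\frac{\Phi(|xs|)}{|x|}, \tag{3.2}$$
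$$|K_s(x,y)-K_0(x,y)|\le C_R\sqrt{\frac{\Phi(|xs|)\Phi(|ys|)}{|xy|}}. \tag{3.3}$$
*There is a profile $h$ such that, as $x\to+\infty$ and $xs\to0$,*
$$x\big(K_s(x,x)-K_0(x,x)\big)=h(xs)+o(\Phi(|xs|)). \tag{3.4}$$

*Proof.* Integrate the formula of Theorem 1.1(ii) along the segment from $0$ to $s$. By Lemma 3.2 the integral converges and is holomorphic in $\mathcal D$. It defines the extension of $K_s-K_0$.

The restriction of the integrand to $I$ has trace norm at most $\|u_0\|_{\ell^2(I)}\|u_1\|_{\ell^2(I)}$. Moreover, by (1.4),
$$\int_0^{|s|}\Psi(|x|r)^2\,dr\le C\,\frac{\Phi(|xs|)}{|x|}.$$
This gives (3.2) and, with the Cauchy–Schwarz inequality, (3.3). Formula (3.4) results from integrating the last claim of Lemma 3.2. ∎

Put $\mu_s=\mu[K_s|_{W_L}]$. For real $s>0$ this is the marginal of $P_\xi$ on $W_L$, and $\mu_0$ is the marginal of $P^{\rm gamma}$.

**Theorem 3.4.** *If $s\in\mathcal D$ and $L|s|\le R$, then $\|\mu_s-\mu_0\|\le C_R\,\Phi(L|s|)$.*

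*Proof.* Combine Corollary 2.2, (3.2) and (1.4). ∎

## 4. Lengthening the first hook

For a nonempty diagram $\lambda$, let $r(\lambda)=\max(\lambda_1,\lambda'_1)$. Let $T\lambda$ be obtained by adding a box to the first row if $\lambda_1\ge\lambda_1'$, and to the first column otherwise. Then $r(T\lambda)=r(\lambda)+1$. The map $T$ is injective, because the line that was lengthened is strictly the longer of the two in $T\lambda$.

**Lemma 4.1.** *If $|\lambda|=n\ge1$ and $r=r(\lambda)$, then*
$$M^{(n+1)}(T\lambda)\ge\exp\Big(\frac n{2r^2}-\frac Cr\Big)M^{(n)}(\lambda).$$

*Proof.* Transposition of diagrams amounts to changing the signs of $z,z'$. So we may assume $\lambda_1\ge\lambda'_1$, and then $r=p_1+1$. Let $h_j=p_j+q_j+1$ be the diagonal hook lengths. We have $\sum h_j=n$ and $r\le h_1\le2r$. By (1.1) and (1.3),
$$\frac{M^{(n+1)}(T\lambda)}{M^{(n)}(\lambda)}=\frac{(z+r)(z'+r)}{r^2}\cdot\frac{n+1}{n+t}\cdot\Big(\frac{h_1}{h_1+1}\Big)^2\cdot\prod_{j\ge2}\Big(1+\frac{h_j}{(p_1-p_j)(p_1+q_j+2)}\Big)^2.$$
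Each of the first three factors is positive and equals $1+O(1/r)$, so each is at least $e^{-C/r}$.

In the product, the denominators are at most $2r^2$, and $h_j\le2r^2$. Since $(1+y)^2\ge e^y$ on $[0,1]$, the product is at least
$$\exp\Big(\frac{n-h_1}{2r^2}\Big)\ge\exp\Big(\frac n{2r^2}-\frac1r\Big).\qquad∎$$

**Proposition 4.2.** *Let $n,m\ge1$.*

(i) *$M^{(n)}\{r(\lambda)\le k\}\le C(k/n)^2$ for all $k>0$.*

(ii) *The measures $M^{(n)}$ and $M^{(n+m)}$ can be coupled so that, with probability at least $1-Cm/n$, the second diagram is the image of the first under $T^m$.*

(iii) *$\|P^{(n+m)}-P^{(n)}\|_L\le C\big(m/n+(L/n)^2\big)$.*

*Proof.* Iterating Lemma 4.1, we get
$$M^{(n+m)}(T^m\lambda)\ge\exp\Big(\frac{mn}{2(r+m)^2}-\frac{Cm}r\Big)M^{(n)}(\lambda),\qquad r=r(\lambda). \tag{4.1}$$

(i) Take $m=2^j$ and sum (4.1) over the diagrams with $m\le r\le2m$. As $T^m$ is injective, the left-hand sides add up to at most $1$. Hence
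$$M^{(n)}\{m\le r\le2m\}\le Ce^{-n/(18m)}\le C(m/n)^2.$$
Now sum over all $j\ge0$ with $2^j\le k$.

(ii) By (i), the $M^{(n)}$-expectation of $1/r$ is $O(1/n)$. So the measure $e^{-Cm/r}M^{(n)}$ has mass at least $1-Cm/n$. It is dominated by $M^{(n)}$, and by (4.1) its image under $T^m$ is dominated by $M^{(n+m)}$.

(iii) If $r(\lambda)>L$, then $\lambda$ and $T^m\lambda$ give the same configuration in $W_L$. Apply (i) and (ii). ∎

## 5. The upper bound

For $b\ge1$, let $\mathcal H(b)$ be the following contour. It goes from $be^{-3\pi i/4}$ along the ray to the unit circle, follows that circle counterclockwise to $e^{3\pi i/4}$, and continues along the ray to $be^{3\pi i/4}$. In this section all measures are restricted to $W_L$.

**Proposition 5.1.** *For $n\ge64L$, define $\mathcal E$ by*
$$P^{(n)}-P^{\rm gamma}=\frac{\Gamma(t)}{2\pi i}\int_{\mathcal H(\sqrt{n/L})}\zeta^{-t}e^\zeta\,(\mu_{\zeta/n}-\mu_0)\,d\zeta+\mathcal E. \tag{5.1}$$
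*Then $\|\mathcal E\|=O(L/n)$. Moreover, $\|\mathcal E\|=o(L/n)$ as $L\to\infty$ and $n/L\to\infty$.*

*Proof.* Fix $\rho\ge\frac18$, suppose $L\ge8\rho$, and put $\Omega=\rho/L$. Thus $\Omega\le\frac18$ and $n\Omega\ge8$. We will show that
$$\|\mathcal E\|\le\frac C\rho\cdot\frac Ln+C_\rho\,\frac Ln\,\Phi(L/n), \tag{5.2}$$
where $C$ does not depend on $\rho$. The first claim follows on taking $\rho=\frac18$, and the second on taking $\rho$ large.

(a) *The generating function.* Put $\nu_m=P^{(m)}-P^{\rm gamma}$. By (1.2),
$$G(s):=\sum_{m\ge0}a_m\nu_me^{-ms}=(1-e^{-s})^{-t}(\mu_s-\mu_0),\qquad0<s<\tfrac14.$$
The series is holomorphic for $\Re s>0$, and the right-hand side continues it to $\mathcal D$. Set
$$\chi(s)=\Big(1+\frac{(s-1/n)^2}{\Omega^2}\Big)^3,\qquad J=\frac1{2\pi i\,a_n}\int_{1/n-i\Omega}^{1/n+i\Omega}G(s)\,e^{ns}\chi(s)\,ds.$$
We evaluate $J$ in two ways.

(b) *Termwise integration.* We have $J=\sum_{m\in\mathbb Z}k(n-m)\,b_m\nu_m$, where $b_m=e^{1-m/n}a_m/a_n$ for $m\ge0$, the terms with $m<0$ are zero, and
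$$k(j)=\frac1{2\pi}\int_{-\Omega}^\Omega\Big(1-\frac{\theta^2}{\Omega^2}\Big)^3e^{ij\theta}\,d\theta.$$
Integration by parts gives $|k(j)|\le C\Omega(1+\Omega|j|)^{-4}$, and Fourier inversion gives $\sum_jk(j)=1$. Hence
$$J-\nu_n=\sum_{m\in\mathbb Z}k(n-m)(b_m\nu_m-\nu_n).$$

If $|m-n|\le n/2$, then $b_m=1+O(|m-n|/n)$. So Proposition 4.2(iii) yields
$$\|b_m\nu_m-\nu_n\|\le C\big(|m-n|/n+(L/n)^2\big).$$
For the other $m$ we use $\|\nu_m\|\le2$ and $\sum_mb_m=e\,(1-e^{-1/n})^{-t}/a_n\le Cn$. These terms contribute $O((n\Omega)^{-3})$. Altogether,
$$\|J-\nu_n\|\le C\Big(\frac1{n\Omega}+\frac{L^2}{n^2}\Big). \tag{5.3}$$

(c) *Deformation of the contour.* Keeping its endpoints, deform the segment within $\mathcal D$ into the union of three pieces. One is the contour $n^{-1}\mathcal H(\sqrt2\,n\Omega)$. The other two are the horizontal segments joining $-\Omega\pm i\Omega$ to $1/n\pm i\Omega$. On the new path $L|s|\le2\rho$, so Theorem 3.4 applies.

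On the horizontal segments write $s=1/n-y\pm i\Omega$. There $\|G(s)\|\le C_\rho\Omega^{-t}$, $|\chi(s)|\le C(y/\Omega)^3$ and $|e^{ns}|=e^{1-ny}$. Since $a_n$ is of order $n^{t-1}$, these segments contribute $O_\rho((n\Omega)^{-t-3})$ to $J$.

On the remaining piece put $s=\zeta/n$. Then
$$\frac{(1-e^{-s})^{-t}\chi(s)}{n\,a_n}=\Gamma(t)\,\zeta^{-t}\Big(1+O\Big(\frac{|\zeta|}{n\Omega}\Big)\Big),\qquad\|\mu_s-\mu_0\|\le C_\rho|\zeta|\,\Phi(L/n).$$
The factor $e^\zeta$ decays exponentially along the rays. So dropping the $O$-term costs $O_\rho(\frac Ln\Phi(L/n))$, and cutting the contour at $|\zeta|=\sqrt{n/L}$ costs $O_\rho(e^{-c\sqrt{n/L}})$.

Together with (5.3) and the inequality $L/n\le\Phi(L/n)$, this proves (5.2). ∎

**Theorem 5.2.** *For all $L,n\ge1$ and all $\xi\in(0,1)$,*
$$\|P^{(n)}-P^{\rm gamma}\|_L\le C\,\Phi(L/n),\qquad\|P_\xi-P^{\rm gamma}\|_L\le C\,\Phi(L(1-\xi)).$$

*Comment.* In particular, $P^{(n)}$ converges weakly to $P^{\rm gamma}$. This is the conjecture of [BO2].

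*Proof.* The left-hand sides never exceed $2$, so we may assume that $L/n$ and $L(1-\xi)$ are small. The second bound is then Theorem 3.4. For the first, note that $\|\mu_{\zeta/n}-\mu_0\|\le C|\zeta|\Phi(L/n)$ on the contour in (5.1), and apply Proposition 5.1. ∎

## 6. The lower bound

For real $\ell>0$ and $0<\varepsilon\le\frac12$, let $I=\mathbb Z'\cap[\ell,(1+\varepsilon)\ell]$. Let $E=E_{\ell,\varepsilon}$ be the event that the configuration meets $I$. It will be enough to test our measures on these events.

**Lemma 6.1.** *Let $\nu_n$ be signed measures on the space of configurations, indexed by an integer or real parameter $n$, and let $h$ be a profile. Suppose there is a constant $C_1$ such that, for every sufficiently small $\varepsilon$,*
$$|\nu_n(E)-\varepsilon h(\ell/n)|\le C_1\varepsilon^2\Phi(\ell/n) \tag{6.1}$$
*as soon as $\ell$ and $n/\ell$ are large enough (depending on $\varepsilon$). Then there are $c>0$ and $L_0$ such that $\|\nu_n\|_L\ge c\,\Phi(L/n)$ for $L_0\le L\le2n$.*

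*Proof.* There are $c_1,c_2>0$ such that, for all small $v>0$, the interval $[c_1v,v/2]$ contains a point $v'$ with $|h(v')|\ge c_2\Phi(v')$. Indeed, if $\delta$ is real, then $|h(v)|\sim|\alpha|\Phi(v)$ as $v\to0$. Otherwise $h(v)/v$ is a trigonometric polynomial in $\log v$, of period $2\pi/|\delta|$, which has $\alpha$ as a Fourier coefficient. So its modulus reaches $|\alpha|$ on every period.

Fix a small $\varepsilon\le c_2/(2C_1)$, and take $v=L/n$ and $\ell=nv'$. Then $I\subset W_L$, and
$$\|\nu_n\|_L\ge|\nu_n(E)|\ge\tfrac12c_2\varepsilon\,\Phi(v')\ge\tfrac12c_1c_2\varepsilon\,\Phi(L/n),$$
provided that $L$ and $n/L$ are at least some integer $L_1$.

Put $L_0=2L_1^2$. If $L_0\le L\le2n$ but $n/L<L_1$, apply this bound to the smaller window of size $\lfloor n/L_1\rfloor\ge L_1$. It gives $\|\nu_n\|_L\ge c$, which suffices since $\Phi(L/n)\le\Phi(2)$. ∎

**Lemma 6.2.** *Let $h$ be the profile in (3.4). For every sufficiently small $\varepsilon$ and for $s\in\mathcal D$,*
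$$\mu_s(E)-\mu_0(E)=\varepsilon h(\ell s)+O\big(\varepsilon^2\Phi(\ell|s|)\big)$$
*as soon as $\ell$ is large enough and $\ell|s|$ is small enough. The implied constant does not depend on $\varepsilon$.*

*Proof.* For $\ell\ge\varepsilon^{-2}$ we have $\sum_{x\in I}1/x=\varepsilon+O(\varepsilon^2)$. By Theorem 1.1(iii) and (3.2),
$$\|K_0|_I\|_1=\operatorname{tr}K_0|_I\le C\varepsilon,\qquad\|(K_s-K_0)|_I\|_1\le C\varepsilon\,\Phi(\ell|s|).$$
By Lemma 2.3, the left-hand side of the claim equals $\operatorname{tr}(K_s-K_0)|_I+O(\varepsilon^2\Phi(\ell|s|))$. The trace is computed from (3.4), using that $h(xs)=h(\ell s)+O(\varepsilon\Phi(\ell|s|))$ for $x\in I$. ∎

**Theorem 6.3.** *There are $c>0$ and $L_0$ such that*
$$\|P^{(n)}-P^{\rm gamma}\|_L\ge c\,\Phi(L/n)\qquad\text{for } L_0\le L\le n,$$
$$\|P_\xi-P^{\rm gamma}\|_L\ge c\,\Phi(L(1-\xi))\qquad\text{for } L_0\le L\le(1-\xi)^{-1}.$$

*Comment.* Together with Theorem 5.2 this proves (0.1). The norm $\|\cdot\|_L$ increases with $L$. Hence, as $n\to\infty$, the quantity $\|P^{(n)}-P^{\rm gamma}\|_{L_n}$ tends to $0$ if and only if $L_n=o(n)$.

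*Proof.* The second bound follows from Lemmas 6.1 and 6.2 with $n=1/s$, because $1-\xi\le s\le2(1-\xi)$ for $\xi\ge\frac12$.

For the first, put $L=\lceil2\ell\rceil$ and $v=\ell/n$, and evaluate (5.1) on $E$. On the contour, $\ell|\zeta|/n\le\sqrt{L/n}$, so Lemma 6.2 applies. As $\ell\to\infty$ and $v\to0$, we get
$$P^{(n)}(E)-P^{\rm gamma}(E)=\varepsilon\,\frac{\Gamma(t)}{2\pi i}\int_{\mathcal H(\sqrt{n/L})}\zeta^{-t}e^\zeta h(v\zeta)\,d\zeta+O(\varepsilon^2\Phi(v))+o(v).$$
Extending the contour to infinity changes the integral by $o(\Phi(v))$. Now use Hankel's formula
$$\frac1{2\pi i}\int_{\mathcal H(\infty)}\zeta^{\beta-t}e^\zeta\,d\zeta=\frac1{\Gamma(t-\beta)}.$$
When $\delta=0$, use also that $h(v\zeta)=\zeta h(v)+O\big(v|\log v|\,|\zeta|(1+|\log\zeta|)^2\big)$. In both cases the first term on the right becomes $\varepsilon\tilde h(v)+o(\Phi(v))$. Here $\tilde h$ has the form of a profile, with leading coefficient
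$$\alpha\,\frac{\Gamma(t)}{\Gamma(t-1+\delta)}.$$
The number $t-1+\delta=(z-1)(z'+1)$ is nonzero, and its real part exceeds $-1$. So it is not a pole of $\Gamma$, and $\tilde h$ is indeed a profile. Thus (6.1) holds, and Lemma 6.1 completes the proof. ∎

## 7. The tail kernel and the largest coordinates

Given a scale $r$, assign to $\lambda$ the configuration in $\mathbb R\sqcup\mathbb R$ formed by the points $\log((p_i+\frac12)/r)$ in the first copy and $\log((q_i+\frac12)/r)$ in the second. The same map applies to $P^{\rm gamma}$-random configurations, with the particles on the positive half-line and the holes on the negative one.

By [BO2, Proposition 6.3], the image of $P^{\rm gamma}$ converges as $r\to\infty$ to the *tail process*. This is a translation invariant determinantal process of positive intensity. On each copy of $\mathbb R$ its kernel is
$$\frac{\sin\pi z\,\sin\pi z'}{\pi\sin\pi\delta}\cdot\frac{\sinh\frac12\delta(\sigma-\tau)}{\sinh\frac12(\sigma-\tau)}.$$

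**Corollary 7.1.** *Let $r\to\infty$. The image of $M^{(n)}$ converges in distribution to the tail process if and only if $r/n\to0$. The image of $M_\xi$ does so if and only if $r(1-\xi)\to0$.*

*Proof.* For sufficiency, apply Theorem 5.2 with $r\ll L\ll n$, respectively $r\ll L\ll(1-\xi)^{-1}$.

For necessity, suppose the ratio in question stays bounded below along a subsequence. Then $|\lambda|/r$ is tight along it, so the probability of a point in $[A,A+1]$ is uniformly small for large $A$. For the tail process this probability is a positive constant. ∎

*Comment.* By (3.3), the scaled kernel $\sqrt{|xy|}\,(K_s-K_0)(x,y)$ tends to zero in the same range. So [BO2, Propositions 6.2 and 6.4] hold under the sole assumption $r(1-\xi)\to0$.

**Theorem 7.2.** *Let $L_n=o(n)$, and let $A_n$ be any event determined by the configuration in $W_{L_n}$. Let $f$ be a bounded Lipschitz function on $\mathbb R^{2k}$, and put*
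$$f_n(\lambda)=f(p_1/n,\dots,p_k/n,\,q_1/n,\dots,q_k/n),$$
*where missing coordinates are set to $0$. Then the $M^{(n)}$-expectation of $g_n=f_n\cdot(\mathbf 1_{A_n}-P^{\rm gamma}(A_n))$ tends to $0$.*

*Proof.* (a) Fix $y,\varepsilon>0$, and put $s=y/n$ and $W=W_{L_n}$. Let $J$ be any finite subset of $\{x\in\mathbb Z':|x|>\varepsilon n\}$. For $x\in W$ and $x'\in J$, expand $1/(x-x')$ in powers of $x/x'$. This shows that, for large $n$, the $W\times J$ block of $K_s$ has trace norm at most
$$\frac2{\varepsilon n}\Big(\|u_0\|_{\ell^2(W)}\|u_1\|_{\ell^2(\mathbb Z')}+\|u_1\|_{\ell^2(W)}\|u_0\|_{\ell^2(\mathbb Z')}\Big).$$
By Lemma 3.2 and (1.4), $\|u_j\|^2_{\ell^2(W)}\le C\Phi(L_ns)/s$. Further, $\|u_j\|^2_{\ell^2(\mathbb Z')}=\sqrt{t\xi}/(1-\xi)$. Indeed, $u_0$ and $u_1$ are $(t\xi)^{1/4}(1-\xi)^{-1/2}$ times the unit vectors $\psi_{-1/2}$ and $\psi_{1/2}$ of [BO3, Proposition 2.4].

So the trace norm tends to $0$, uniformly in $J$. By Corollary 2.2, the $P_\xi$-random configurations in $W$ and in $\{|x|>\varepsilon n\}$ are asymptotically independent in total variation. The function $f_n$ is within $O_f(\varepsilon)$ of a function of the second configuration, and $\varepsilon$ is arbitrary. In view of Theorem 5.2, the $M_\xi$-expectation of $g_n$ tends to $0$, for every $y>0$.

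(b) Let $e_n(v)$ be the expectation of $g_n$ under $M^{(\lfloor vn\rfloor)}$. These functions are uniformly bounded. By Proposition 4.2(i),(ii),
$$|e_n(v)-e_n(v')|\le C_{f,v_0}|v-v'|+o(1)\qquad\text{for } v,v'\ge v_0>0.$$
So every subsequence has a further subsequence converging locally uniformly to a bounded continuous function $e(v)$ on $(0,\infty)$. By (a) and (1.2),
$$\int_0^\infty v^{t-1}\exp(-yv)\,e(v)\,dv=0\qquad\text{for all } y>0.$$
Hence $e\equiv0$, and $e_n(1)\to0$. ∎

## 8. ZW-measures on signatures

Let $(w,w')$ be a second admissible pair, with $\Sigma=z+z'+w+w'>-1$. We recall the facts we need from [BO2, Theorems 7.1 and 7.2]; see also [BO4].

Under the map $\lambda\mapsto\{\lambda_i-i+\frac12\}_{i=1}^N$, the zw-measure on signatures of length $N$ becomes the $N$-point orthogonal polynomial ensemble $P_N$ on $\mathbb Z'$ with weight
$$f_N(x\mid w,w')=\frac1{\Gamma(z-x+\frac12)\Gamma(z'-x+\frac12)\Gamma(w+x+N+\frac12)\Gamma(w'+x+N+\frac12)}.$$
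Its kernel $\mathcal K_N$ is the orthogonal projection onto $V_N=\sqrt{f_N}\cdot\mathrm{Pol}_{<N}$, where $\mathrm{Pol}_{<N}$ denotes the polynomials of degree less than $N$. As $N\to\infty$, $\mathcal K_N$ converges pointwise to the gamma kernel $\mathcal K_\infty$ with parameters $(-z,-z')$.

For $\Sigma>0$, the monic polynomial
$$p_N(x\mid w,w')=\sum_{k=0}^N\frac{(-N)_k(z+w')_k(z'+w')_k}{k!\,(\Sigma)_k}\,(x+w'+\tfrac12+k)_{N-k} \tag{8.1}$$
is orthogonal to $\mathrm{Pol}_{<N}$ with respect to $f_N(\cdot\mid w,w')$. This relation is holomorphic in the four parameters. So it persists for all complex parameters with $\Re\Sigma>0$, admissible or not.

Finally, $\hat p=p_N(\cdot\mid w+1,w'+1)$ is the monic orthogonal polynomial of degree $N$ for the weight $f_{N+1}(\cdot\mid w,w')$. Its squared norm is
$$\mathcal N=\frac{N!\,\Gamma(\Sigma+1)\Gamma(\Sigma+2)}{\Gamma(\Sigma+N+2)\,\Gamma(z+w+1)\Gamma(z+w'+1)\Gamma(z'+w+1)\Gamma(z'+w'+1)}>0. \tag{8.2}$$

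Now put $a=w+N+\frac12$, $a'=w'+N+\frac12$, and
$$p=p_N(\cdot\mid w+1,w'),\qquad p'=p_N(\cdot\mid w,w'+1),$$
$$\varphi(x)=\frac{\sqrt{f_N(x)}\,p(x)}{x+a},\qquad\varphi'(x)=\frac{\sqrt{f_N(x)}\,p'(x)}{x+a'},\qquad g_N(x)=\frac{x+a}{\sqrt{(x+a)(x+a')}}.$$
The primes here do not denote derivatives. We use the bilinear form $\langle\varphi,\psi\rangle=\sum_x\varphi(x)\psi(x)$.

**Lemma 8.1.** *We have $\langle\varphi,\varphi'\rangle=\frac{\Sigma+N+1}{\Sigma+1}\,\mathcal N$, and*
$$\mathcal K_{N+1}=g_N(\mathcal K_N+\Delta_N)g_N^{-1},\qquad\text{where }\ \Delta_N(x,y)=\frac{\varphi(x)\varphi'(y)}{\langle\varphi,\varphi'\rangle}.$$

*Proof.* Observe that
$$f_N(x\mid w+1,w')=\frac{f_N(x)}{x+a},\qquad f_N(x\mid w,w'+1)=\frac{f_N(x)}{x+a'},\qquad f_{N+1}(x)=\frac{f_N(x)}{(x+a)(x+a')}.$$
Hence $\varphi$ and $\varphi'$ are orthogonal to $V_N$, and $\langle\varphi,\varphi'\rangle=\sum f_{N+1}\,p\,p'$.

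At $x=-a'$, only the term $k=N$ survives in the sums (8.1) for $p'$ and $\hat p$. Therefore $p'-\kappa\hat p$ vanishes at $-a'$, where
$$\kappa=\frac{(\Sigma+2)_N}{(\Sigma+1)_N}=\frac{\Sigma+N+1}{\Sigma+1}.$$
So $p'-\kappa\hat p\in(x+a')\,\mathrm{Pol}_{<N}$, and this polynomial is orthogonal to $p$ with respect to $f_{N+1}$. Since $p$ is monic, $\langle\varphi,\varphi'\rangle=\kappa\sum f_{N+1}\,p\,\hat p=\kappa\mathcal N\ne0$. In particular, neither $\varphi$ nor $\varphi'$ lies in $V_N$.

It follows that
$$g_N^{-1}V_{N+1}=\frac{\sqrt{f_N}}{x+a}\,\mathrm{Pol}_{<N+1}=V_N\oplus\mathbb C\varphi,\qquad g_NV_{N+1}=\frac{\sqrt{f_N}}{x+a'}\,\mathrm{Pol}_{<N+1}=V_N\oplus\mathbb C\varphi'.$$
Both $g_N^{-1}\mathcal K_{N+1}g_N$ and $\mathcal K_N+\Delta_N$ act as the identity on the first space and vanish on the annihilator of the second. These two subspaces are complementary, so the operators coincide. ∎

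**Lemma 8.2.** *For large $N$ and $|x|,|y|\le N/4$,*
$$|\Delta_N(x,y)|\le CN^{-2}\,\Psi(|x|/N)\,\Psi(|y|/N).$$
*If $(z+w)(z+w')\ne0$, there is a profile $h_0$ such that $Nx\,\Delta_N(x,x)=h_0(x/N)+o(\Phi(x/N))$ as $x\to+\infty$ and $x/N\to0$.*

*Proof.* Let $(b,b')$ be either $(w+1,w')$ or $(w,w'+1)$. Put $v=|x|/N$ and $\tilde\gamma(x)=\sqrt{\Gamma(x-z+\frac12)\Gamma(x-z'+\frac12)}$. Suppose first that $\delta\ne0$.

The polynomial (8.1) is a Pochhammer symbol times a ${}_3F_2$ series at $1$. As in [BO2], we apply Bailey's transformation [Ba, 3.2 (2)]:
$${}_3F_2\Big[\begin{matrix}A,B,C\\D,E\end{matrix}\Big]=\frac{\Gamma(1-A)\Gamma(D)\Gamma(E)\Gamma(C-B)}{\Gamma(D-B)\Gamma(E-B)\Gamma(1+B-A)\Gamma(C)}\,{}_3F_2\Big[\begin{matrix}B,\,B-D+1,\,B-E+1\\1+B-C,\,1+B-A\end{matrix}\Big]+(B\leftrightarrow C).$$
With $A=-N$ it gives
$$\tilde\gamma(x)\,p_N(x\mid b,b')=\Gamma(\Sigma+1)\,\Gamma(x+b'+N+\tfrac12)\,N^{-b'-(z+z')/2}\,S_{b,b'}(x),$$
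where
$$S_{b,b'}(x)=\Gamma(\delta)v^{-\delta/2}H(z,z')+\Gamma(-\delta)v^{\delta/2}H(z',z),$$
$$H(z,z')=\frac1{\Gamma(z+b)\Gamma(z+b')}\cdot\frac{|x|^{(z-z')/2}\,\tilde\gamma(x)}{\Gamma(x-z'+\frac12)}\cdot\frac{N!\,N^{z'+b'}}{\Gamma(N+1+z'+b')}\cdot{}_3F_2\Big[\begin{matrix}z'+b',\ 1-z-b,\ z'-x+\frac12\\1-z+z',\ N+1+z'+b'\end{matrix}\Big].$$

The second and third factors of $H$ are bounded, and they tend to $1$ as $x\to+\infty$ and $N\to\infty$. In the last factor, the term with index $k\ge1$ is at most
$$Ck^C\,\frac{|x|}N\cdot\frac{(M)_{k-1}}{(2M)_{k-1}},\qquad M=N/3.$$
The ratio of Pochhammer symbols decreases in $M$, and for fixed $M$ it is $O_M(k^{-M})$. So for large $N$ the series equals $1+O(|x|/N)$. Consequently $|S_{b,b'}(x)|\le C\Psi(v)$, and $H(z,z')\to1/(\Gamma(z+b)\Gamma(z+b'))$ as $x\to+\infty$, $v\to0$.

If $\delta=0$, apply Lemma 3.1 exactly as in the proof of Lemma 3.2. It gives $S_{b,b'}(x)=-H(z,z)\log v+O(1)$, and the same bound holds.

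By the reflection formula, $\sqrt{f_N(x)}$ is a constant multiple of $\tilde\gamma(x)/\sqrt{\Gamma(x+a)\Gamma(x+a')}$. Stirling's formula then shows that, with a nonzero constant $c_*$,
$$\varphi(x)=c_*N^{-1-\Sigma/2}(1+O(v))\,S_{w+1,w'}(x),\qquad\varphi'(x)=c_*N^{-1-\Sigma/2}(1+O(v))\,S_{w,w'+1}(x).$$
By Lemma 8.1 and (8.2), $\langle\varphi,\varphi'\rangle$ is asymptotic to a positive constant times $N^{-\Sigma}$. Both claims follow. The leading coefficient of $h_0$ is a nonzero multiple of
$$\frac{(z+w)(z+w')}{\Gamma(z+w+1)^2\,\Gamma(z+w'+1)^2},$$
and the gamma factors are finite by (8.2). ∎

**Theorem 8.3.** (i) *For all $L,N\ge1$ one has $\|P_N-P^{\rm gamma}_{-z,-z'}\|_L\le C\,\Phi(L/N)$.*

(ii) *For large $N$ and $|x|,|y|\le N/4$,*
$$\mathcal K_N(x,y)=\Big(1+O\Big(\frac{|x-y|}N\Big)\Big)\mathcal K_\infty(x,y)+O\Big(\sqrt{\frac{\Phi(|x|/N)\Phi(|y|/N)}{|xy|}}\,\Big).$$

(iii) *If $(z+w)(z+w')\ne0$, where $\Re z\ge\Re z'$, then $\|P_N-P^{\rm gamma}_{-z,-z'}\|_L\ge c\,\Phi(L/N)$ for $L_0\le L\le N$.*

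*Proof.* (i) We may assume that $N$ is large and $L\le N/4$. For $m\ge N$ and $I\subset W_L$, the matrix $\Delta_m|_I$ has rank at most one. So Lemma 8.2 gives
$$\|\Delta_m|_I\|_1\le\frac Cm\sum_{x\in I}\frac{\Phi(|x|/m)}{|x|}. \tag{8.3}$$
Conjugation by $g_m$ does not affect the measure. By Lemma 8.1, Corollary 2.2 and (1.4), we obtain $\|P_{m+1}-P_m\|_L\le C\Phi(L/m)/m$. Now sum over $m\ge N$, using (1.4).

(ii) For $m\ge N$ we have $g_m(x)/g_m(y)=\exp O(|x-y|/m^2)$. Iterate Lemma 8.1 from $m=N$ to infinity. The product of these factors is $1+O(|x-y|/N)$. The sum $\sum_{m\ge N}|\Delta_m(x,y)|$ is bounded as required by Lemma 8.2, the Cauchy–Schwarz inequality and (1.4).

(iii) Let $I$ and $E$ be as in §6, with $\ell$ and $N/\ell$ large, and let $m\ge N$. By (ii), $\operatorname{tr}\mathcal K_m|_I=O(\varepsilon)$. Arguing as in Lemma 6.2, with (8.3) and Lemma 8.2, we get
$$P_{m+1}(E)-P_m(E)=\frac1m\Big(\varepsilon h_0(\ell/m)+O\big(\varepsilon^2\Phi(\ell/m)\big)\Big).$$
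Sum over $m\ge N$. We have
$$\sum_{m\ge N}\frac{h_0(\ell/m)}m=\int_0^{\ell/N}h_0(y)\frac{dy}y+O\Big(\frac{\Phi(\ell/N)}N\Big),$$
and the integral is a profile up to $o(\Phi(\ell/N))$. Thus $\nu_N=P^{\rm gamma}_{-z,-z'}-P_N$ satisfies (6.1), and Lemma 6.1 applies. ∎

**Corollary 8.4** (cf. [BO2, Problem 7.6]). *Consider the scaling $x=\pm re^\sigma$, where $r\to\infty$ and $r/N\to0$. Then the second form of the kernel $\mathcal K_N$ converges to the tail kernel with parameters $(-z,-z')$.*

*Proof.* On the range $|x|,|y|\le N/4$, the second form of either $\mathcal K_N$ or $\mathcal K_\infty$ is obtained from the first by the same rule [BO2, §§4, 7]. One changes the signs of some off-diagonal entries, and replaces $\mathcal K(x,x)$ by $1-\mathcal K(x,x)$ for $x<0$. The estimate of Theorem 8.3(ii) survives this operation, because its first factor equals $1$ on the diagonal.

After multiplication by $\sqrt{|xy|}$, the additive error is $O(\Phi(r/N))$ locally uniformly, and so it tends to $0$. It remains to apply [BO2, Proposition 6.3]. ∎
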